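# Four rays and one Marchenko equation: a short proof of the Painlevé XXXIV asymptotics for defocusing NLS on a finite-gap background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Li, Yang and Zhang found the long-time asymptotics of the defocusing nonlinear Schrödinger equation on a finite-gap background in four space-time regions. We give a short proof for all four regions, with no local parametrices and no Painlevé Riemann–Hilbert problem. It improves the error terms in three regions and corrects several of the printed formulas.

## 1. Introduction

We study compactly supported perturbations of a finite-gap solution of
$$iq_t+q_{xx}-2|q|^2q=0.$$
Theorem 2.3 of Fan, Li, Yang and Zhang [1] describes them in two transition regions (I, II), a Zakharov–Manakov region (III) and a fast-decay region (IV). The genus-zero transition regions were treated earlier by Wang and Fan [3].

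The proof in [1] is the only one I know. It uses the Deift–Zhou method [4], which was adapted to finite-gap backgrounds in [5, 6]. It starts from two Riemann–Hilbert (RH) problems. In each transition region it builds a local parametrix on a shrinking disc, using a conformal map and the Painlevé XXXIV RH problem, whose solvability it quotes from [7]. The recent mKdV analogue [2] also matches a Painlevé XXXIV parametrix.

**What is new.** Our proof is also a steepest descent argument, with three simplifications.

1. *One contour serves all regions.* We write down directly a bounded matrix that jumps only on four straight rays. One inequality between angles gives the sign of the phase along these rays.
2. *There are no local parametrices.* After an affine change of variable and a constant conjugation, the whole jump is close to a model jump. No discs, conformal maps or matching conditions occur.
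3. *The transition model is solved by hand.* Moving a vertex a distance of order $t^{-2/3}$ into the spectral gap reduces it to a scalar Marchenko equation, solved by a Neumann series. This step uses ideas of Ablowitz–Segur [8] and Its–Izergin–Korepin–Slavnov [9].

The error improves from $O(t^{-\epsilon})$, $\epsilon<2/3$, to $O(t^{-2/3})$ in regions I and II, and from $O(t^{-1})$ to $O(e^{-ct})$ in region IV.

The theorem of [1] is not correct exactly as printed. In particular, the Painlevé boundary condition has the wrong sign, and the error $O(t^{-1})$ in region III requires a small shift of the stationary point. We prove the corrected statement, under the same assumptions and in the same regions. Section 7 explains the differences.

We use no result of [1]. Besides standard properties of Cauchy integrals, we quote three facts about special functions, marked (A), (B) and (C).

## 2. The theorem

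We write $\varphi^*(z)=\overline{\varphi(\bar z)}$. The columns of a matrix $X$ are $X_1,X_2$, and $e_{12},e_{21}$ are matrix units. On $\mathbb R$, subscripts $\pm$ denote boundary values from $\mathbb C^\pm$.

### The background

Fix $E_0<\hat E_0<\dots<E_n<\hat E_n$. We call these points *edges*, the intervals $(E_j,\hat E_j)$ *gaps*, and the remaining open intervals of $\mathbb R$ *bands*. On $\Omega=\mathbb C\setminus\bigcup[E_j,\hat E_j]$ let $w=\prod_j((z-E_j)(z-\hat E_j))^{1/2}\sim z^{n+1}$ and
$$f=\int_{\hat E_0}^z\frac{\Pi_f}{w}=z+f_0+O(z^{-1}),\qquad g=\int_{\hat E_0}^z\frac{4\Pi_g}{w}=2z^2+g_0+O(z^{-1}).$$
The real monic polynomials $\Pi_f,\Pi_g$ are fixed by these expansions and by requiring that $f'_+$ and $g'_+$ integrate to zero over each gap. For $\xi=x/t$ put
$$\theta=-(f-f_0)\xi-(g-g_0),\qquad F=\xi\Pi_f+4\Pi_g,\qquad\text{so that }\theta'=-F/w.$$
At an edge $p$ put $\varepsilon=1$ if $p=\hat E_j$ and $\varepsilon=-1$ if $p=E_j$, and let
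$$\xi_p=-4\Pi_g(p)/\Pi_f(p),\qquad \omega=(\varepsilon(z-p))^{1/2}\quad\text{(principal branch)}.$$
The Lax pair is
$$\Psi_x=(-iz\sigma_3+Q)\Psi,\quad \Psi_t=\big(-2iz^2\sigma_3+2zQ-i(Q^2+Q_x)\sigma_3\big)\Psi,\quad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}.\tag{1}$$

**(A) The Baker–Akhiezer matrix** [10, 11]. Let $\phi\in\mathbb R^n$ and $\phi_0=0$. There is a unique matrix $\Psi=Pe^{it\theta\sigma_3}$, analytic in $\Omega$ and $O(|z-p|^{-1/4})$ at the edges, with $P(\infty)=I$ and
$$\Psi_+=\Psi_-J(\phi_j)\ \text{ on the $j$th gap},\qquad J(\gamma)=-i\begin{pmatrix}0&e^{-i\gamma}\\ e^{i\gamma}&0\end{pmatrix}.$$
It satisfies $\det\Psi=1$ and $\Psi^*=\sigma_1\Psi\sigma_1$. It solves (1) for the finite-gap solution $q^{AG}(x,t;\phi)=2i\lim_{z\to\infty} zP_{12}$. The entries of $P$ are explicit theta quotients. They depend on $(x,t,\phi)$ only through the angles $\phi_j-2t\theta(E_j)$, and do so smoothly.

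In particular, bounds on $P$, $q^{AG}$ and their $\phi$-derivatives are uniform in $(x,t,\phi)$.

### The perturbation

Let $q$ be a solution for which $\eta=q-q^{AG}$ is integrable in $x$ for each $t\ge0$. As usual in inverse scattering, "solution" means a classical solution with $\eta,\eta_x\to0$ as $|x|\to\infty$, locally uniformly in $t$. Such a convention is tacit in [1], where the Jost functions are taken to solve both equations (1).

Assume that $\eta(x,0)=0$ for $|x|\ge L$. Let $\Psi^l$ and $\Psi^r$ be the solutions of (1) for $q$ that equal $\Psi$ at $t=0$ for $x\le-L$ and for $x\ge L$, respectively. The matrix
$$S=(\Psi^l)^{-1}\Psi^r=\begin{pmatrix}a^*&b^*\\ b&a\end{pmatrix}\tag{2}$$
is analytic in $\Omega$, independent of $(x,t)$, and has determinant $1$. Put $r=b/a$ and, near the bands, $\nu=\frac1{2\pi}\log(aa^*)$. On the bands $\nu=-\frac1{2\pi}\log(1-|r|^2)$. As in [1, Assumption 2.2], we also assume:

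**(H)** $|r|\to1$ at every edge, and $r_+$ is bounded on the gaps.

For a real $\lambda$ that is not an edge, define $\kappa$ on $\mathbb R$ as follows. On the bands, $\kappa=-2\pi\nu$ to the left of $\lambda$ and $\kappa=0$ to the right. On the $j$th gap, $\kappa=i\delta_j$. Here $\delta_0=0$, and the real vector $\boldsymbol\delta=(\delta_1,\dots,\delta_n)$ solves
$$\int_{\mathbb R}\frac{z^k\kappa}{w_+}\,dz=0,\qquad 0\le k<n.\tag{3}$$
This system is nonsingular, because a polynomial of degree less than $n$ cannot change sign in $n$ gaps. Put
$$\delta(z)=\frac{w(z)}{2\pi i}\int_{\mathbb R}\frac{\kappa(z')\,dz'}{w_+(z')(z'-z)},\qquad \delta_\infty=-\frac1{2\pi i}\int_{\mathbb R}\frac{z^n\kappa}{w_+}\,dz\in i\mathbb R.$$
These integrals converge by Lemma 3 below. The leading term in all regions is
$$q_\lambda=e^{-2\delta_\infty}q^{AG}(x,t;\phi-\boldsymbol\delta).$$
We write $\tilde\Psi,\tilde P$ for $\Psi,P$ with parameter $\phi-\boldsymbol\delta$. Thus $\tilde P$ is the matrix $M^{(glo)}$ of [1]. None of these objects changes as $\lambda$ moves within a gap.

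### The Painlevé function

Let $v$ be the Hastings–McLeod solution of $v''=yv+2v^3$, with $v\sim\operatorname{Ai}$ at $+\infty$. Let $A_y$ be the operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(y+x+x')$, and put $\operatorname{Ai}_y=\operatorname{Ai}(y+\cdot)$.

We have $\|A_y\|<1$. Indeed, $A_y$ is compact and self-adjoint, and it is a compression of the unitary operator on $L^2(\mathbb R)$ with the same kernel. That unitary would map an eigenfunction with eigenvalue $\pm1$ to an entire function vanishing for $x<0$, which is impossible.

**(B) The Hastings–McLeod solution** [12, 13, 14]. As $y\to-\infty$, $v=\sqrt{-y/2}\,(1+O(|y|^{-3}))$, and this expansion may be differentiated. Moreover,
$$\big((1-A_y^2)^{-1}\operatorname{Ai}_y\big)(0)=v(y),\qquad \big\langle\operatorname{Ai}_y,(1-A_y^2)^{-1}\operatorname{Ai}_y\big\rangle=\int_y^\infty v^2.$$

We pass to Painlevé XXXIV by the classical substitution (see [7])
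$$u(s)=2^{-1/3}U(y),\qquad U=v^2-v'+y/2,\qquad y=-2^{1/3}s.$$
Then $U'=\frac12-2vU$. Differentiating again and eliminating $v$ gives
$$u''=4u^2+2su+\frac{u'^2-1/4}{2u}.$$
By (B), $u=\frac1{4\sqrt s}+O(s^{-2})$ as $s\to+\infty$, while $u+s/2$ decays exponentially as $s\to-\infty$. Finally, put
$$\alpha(s)=\int_{-\infty}^s\Big(u(s')+\frac{s'}2\Big)ds'=2^{-2/3}\Big(v(y)+\int_y^\infty v^2\Big).\tag{4}$$

### Statement

**Theorem.** Under these assumptions the following hold as $t\to\infty$. The estimates are uniform in regions I and II, and locally uniform in $\xi$ in regions III and IV.

**Regions I and II.** Let $p=\hat E_j$ (region I) or $p=E_j$ (region II), and let $|\xi-\xi_p|t^{2/3}\le C$. Take $\lambda$ in the $j$th gap. Then
$$q=q_\lambda+H_p\,\alpha(s)\,t^{-1/3}+O(t^{-2/3}).\tag{5}$$
Here, with $w_p=\prod_{p'\ne p}|p-p'|^{1/2}$ taken over the other edges,
$$\theta_1=\frac{2|\Pi_f(p)|}{w_p},\qquad \theta_3=\frac{|\partial_zF(p;\xi_p)|}{w_p},\qquad s=-\varepsilon\theta_1\theta_3^{-1/3}(\xi-\xi_p)t^{2/3},$$
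$$H_p=-4\theta_3^{-1/3}e^{-2\delta_\infty+i(2t\theta(p)-\phi_j+\delta_j)}\lim_{z\to p}\omega\tilde P_{11}(z)^2.$$

**Region III.** Let $\xi\notin\bigcup_j[\xi_{\hat E_j},\xi_{E_j}]$. Then $F$ has a unique zero $z_0$ in the bands, and $\theta_2=-\theta''(z_0)>0$. We have
$$q=q_\lambda+D_\lambda t^{-1/2}+O(t^{-1})\qquad\text{for }\ \lambda=z_0-\frac{\nu'(z_0)}{2\theta_2}\frac{\log t}{t}.\tag{6}$$
Here, with $\nu=\nu(\lambda)$ and $\chi(\lambda)=\lim_{z\to\lambda}(\delta(z)-i\nu\log(z-\lambda))$,
$$D_\lambda=\sqrt{2/\theta_2}\,e^{-2\delta_\infty}\big(\beta\tilde P_{11}(\lambda)^2+\bar\beta\tilde P_{12}(\lambda)^2\big),$$
$$\beta=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{r_0\,\Gamma(-i\nu)},\qquad r_0=-r(\lambda)(2\theta_2t)^{i\nu}e^{-2it\theta(\lambda)-2\chi(\lambda)},$$
and $\beta=0$ if $r_0=0$. Equivalently,
$$q=q_{z_0}+D_{z_0}t^{-1/2}-\frac{\nu'(z_0)}{2\theta_2}\,\partial_\lambda q_\lambda\big|_{\lambda=z_0}\frac{\log t}{t}+O(t^{-1}).\tag{7}$$

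**Region IV.** Let $\xi_{\hat E_j}<\xi<\xi_{E_j}$, and take $\lambda$ in the $j$th gap. Then $q=q_\lambda+O(e^{-ct})$ for some $c>0$.

## 3. The phase and the scattering data

The function $w_+$ has constant argument on each gap, so $F$ and $\Pi_f$ change sign in each gap. Hence
$$F=4(z-z_0)\prod_{j=0}^n(z-c_j),$$
with $z_0$ real and $c_j$ in the $j$th gap. Since $F(p)=(\xi-\xi_p)\Pi_f(p)$, the numbers $\xi-\xi_p$ and $p-z_0$ have the same sign. Thus $z_0$ lies in a band in region III, lies in a gap in region IV, and equals $p$ when $\xi=\xi_p$.

If $z_0$ is in a band, put $z_l=z_r=z_0$. If $z_0\in[E_j,\hat E_j]$, let $z_l<z_r$ be the points $z_0,c_j$ in increasing order. They are distinct because $F$ changes sign in that gap.

**Lemma 1.** We have $\operatorname{Im}f>0$ in $\mathbb C^+$. For $\ell>0$, each of
$$-\operatorname{Im}\theta(z_r+\ell e^{i\pi/4}),\qquad \operatorname{Im}\theta(z_l+\ell e^{3i\pi/4})$$
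is at least $c\ell^2$, $c(\ell^{3/2}+\ell^2)$ or $c(1+\ell^2)$, according as the ray starts in a band, at an edge or in a gap. The constant $c>0$ is locally uniform in regions III and IV.

*Proof.* Let $h=\prod_j(z-c_j')/w$ with any $c_j'\in[E_j,\hat E_j]$. For $z\in\mathbb C^+$, the quantity
$$\big|\arg(z-c_j')-\tfrac12\arg(z-E_j)-\tfrac12\arg(z-\hat E_j)\big|$$
is at most half the angle that the $j$th gap subtends at $z$. These angles sum to less than $\pi$, so
$$\operatorname{Re}h>0\quad\text{in }\mathbb C^+.$$
Also $h(\infty)=1$ and $h>0$ on the bands. On the $j$th gap, $\operatorname{Im}h_+$ has the sign of $c_j'-z$.

Taking $h=f'$ shows that $\operatorname{Im}f_+\ge0$ on $\mathbb R$ and that $\operatorname{Im}f$ increases strictly upwards.

Next, $\theta'=-4(z-z_r)h_r=-4(z-z_l)h_l$, where $h_r$ and $h_l$ have the above form. The $\ell$-derivatives of the two quantities in the lemma are therefore $4\ell\operatorname{Re}h_r$ and $4\ell\operatorname{Re}h_l$. Both are positive and asymptotic to $4\ell$ at infinity.

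If the ray starts in a band, then $\operatorname{Re}h\ge c$ along it. If it starts at an edge, then $h\sim c'/\omega$ with $c'>0$ and $|\arg\omega|=\pi/8$, so $\operatorname{Re}h\ge c(1+\ell^{-1/2})$.

Finally, suppose it starts in a gap. There $\operatorname{Im}\theta_+$ vanishes at both ends, and its derivative has the sign of $(z-z_l)(z-z_r)$. So the quantity is already positive at $\ell=0$. Uniformity follows from the continuity of $z_l,z_r$ in $\xi$. ∎

**Lemma 2.** Suppose $X$ is analytic near an edge $p$ off the gap, with jump $J(\gamma)$ on the gap, $\det X=1$ and $X=O(|z-p|^{-1/4})$. Then
$$X=G(z)Z_\gamma,\qquad Z_\gamma=\frac1{\sqrt{2\omega}}\begin{pmatrix}1&\varepsilon\\ -\varepsilon\omega&\omega\end{pmatrix}e^{i\gamma\sigma_3/2},$$
where $G$ is analytic at $p$ and $\det G=1$.

*Proof.* The matrix $Z_\gamma$ has jump $J(\gamma)$ and determinant $1$. So $XZ_\gamma^{-1}$ has an isolated singularity of size $O(|z-p|^{-1/2})$, which is removable. ∎

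**Lemma 3.**

(i) The function $a$ has no zeros in $\mathbb C^+$, and $a_+$ has none on the bands or gaps. On the gaps, $a_+=(a^*)_-$.

(ii) At an edge of the $j$th gap, $\omega a$ has a finite nonzero limit, and
$$b/a=\varepsilon e^{i\phi_j}+O(\omega),\qquad b^*/a=-\varepsilon e^{-i\phi_j}+O(\omega).$$

(iii) For large $z$ we have $|S|\le Ce^{C|\operatorname{Im}z|}$, and $a=1+O(1/z)$ in $\overline{\mathbb C^+}$.

(iv) For fixed $(x,t)$, the matrix $M=(\Psi^l_1,\Psi^r_2)e^{-it\theta\sigma_3}$ is bounded for large $z\in\overline{\mathbb C^+}$. As $z\to i\infty$, $M\to I$ and $2izM_{12}\to q$.

*Proof.* The coefficients of (1) are entire in $z$ and traceless. So $\Psi^l$ and $\Psi^r$ are obtained from $\Psi$ by left multiplication by entire matrices of determinant $1$. They therefore have the same jumps and edge bounds as $\Psi$.

(i) On a gap, $S_+=J^{-1}S_-J$, which gives $a_+=(a^*)_-$. A zero of $a_+$ there would be a pole of $r_+$, since $\det S=1$, and (H) excludes this. On the bands, $|a|^2=1+|b|^2$.

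Suppose $a=\det(\Psi_1^l,\Psi_2^r)$ vanishes at some $z\in\mathbb C^+$. Since $\operatorname{Im}f>0$, the column $\Psi_2^r$ at $t=0$ then decays exponentially as $x\to\pm\infty$. This gives a nonreal eigenvalue of the symmetric operator $i\sigma_3(\partial_x-Q)$, which is impossible.

(ii) By Lemma 2, $S=Z_{\phi_j}^{-1}G(z)Z_{\phi_j}$ with $G$ analytic at $p$. Hence
$$S=\frac{G_{21}(p)}{2\omega}\begin{pmatrix}-\varepsilon&-e^{-i\phi_j}\\ e^{i\phi_j}&\varepsilon\end{pmatrix}+O(1).$$
By (H), $|a|^{-2}=1-|r|^2\to0$ along the band, so $G_{21}(p)\ne0$.

(iv) Let $z$ lie in a band, so that $\Psi$ is bounded in $(x,t)$. The matrix $T=\Psi^{-1}\Psi^r$ equals $I$ for $t=0$, $x\ge L$. It solves a linear equation in $t$ whose coefficient tends to $0$ as $x\to+\infty$, locally uniformly in $t$. So $T\to I$ as $x\to+\infty$ for every $t$. Consequently $\mu=e^{it\theta}P^{-1}\Psi_2^r$ solves
$$\mu(x)=\binom01-\int_x^\infty\begin{pmatrix}e^{2i(f-f_0)(x'-x)}&0\\0&1\end{pmatrix}\left[P^{-1}\begin{pmatrix}0&\eta\\ \bar\eta&0\end{pmatrix}P\mu\right](x')\,dx'.$$
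Since $\eta\in L^1$ and $\operatorname{Im}f\ge0$, the Neumann series of this Volterra equation is analytic in $\mathbb C^+$, continuous up to the bands and bounded for large $z$. It equals $\mu$ on the bands, hence throughout $\mathbb C^+$. As $P=I+O(1/z)$, the components of $\mu$ satisfy
$$\mu_1=-\int_x^\infty e^{2i(f-f_0)(x'-x)}\big(\eta\mu_2+O(|\eta/z|)\big)dx',\qquad \mu_2=1-\int_x^\infty\big(\bar\eta\mu_1+O(|\eta/z|)\big)dx'.$$
Let $z\to i\infty$, and recall that $\eta$ is bounded and continuous. The first equation gives $\mu_1=O(1/z)$ uniformly in $x$. The second then gives $\mu_2=1+O(1/z)$, and the first gives $2iz\mu_1\to\eta(x)$. Thus $2izM_{12}\to\eta+q^{AG}=q$. The first column of $M$ is treated in the same way from $-\infty$.

(iii) At $t=0$ we have $\eta\in C_c^1$. One integration by parts in the first equation gives $\mu_1=O(1/z)$ throughout $\overline{\mathbb C^+}$. Hence $a=\mu_2(-L)=1+O(1/z)$. Gronwall's inequality on $[-L,L]$ gives the bound on $S=T|_{x=-L,\,t=0}$. ∎

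Define
$$d_r=e^{\delta},\qquad d_l=ae^\delta\ \text{ in }\mathbb C^+,\qquad d_l=e^\delta/a^*\ \text{ in }\mathbb C^-.$$

**Lemma 4.**

(i) The function $d_r$ is analytic across the bands to the right of $\lambda$, and $d_l$ across those to the left. Both satisfy $d^*=1/d$, and $d_+d_-=e^{i\delta_j}$ on the $j$th gap.

(ii) At an edge $p$ of the $j$th gap, $d_r^2=e^{i\delta_j}+O(\omega)$ if $p>\lambda$, and $d_l^2=e^{i\delta_j}+O(\omega)$ if $p<\lambda$.

(iii) The function $\delta$ is bounded for large $z$, and $\delta\to\delta_\infty$ as $z\to i\infty$.

(iv) If $\lambda$ is in a band, then $\chi(z)=\delta(z)-i\nu(z)\log(z-\lambda)$ is analytic in $(z,\lambda)$ near $z=\lambda$, and imaginary for real arguments.

*Proof.* (i) By the Plemelj formula, $\delta_+-\delta_-=\kappa$ on the bands and $\delta_++\delta_-=\kappa$ on the gaps. Also $\delta^*=-\delta$, because $\kappa/w_+$ is real. Now use Lemma 3(i).

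(ii) Let $d$ be the function in question, and take a branch of $\log d$ in a slit disc about $p$. The sum of its two boundary values on the gap is a constant $2c$, with $e^{2c}=e^{i\delta_j}$. So $(\log d-c)/w$ has an isolated singularity at $p$.

By Lemma 3, $\kappa/w_+\in L^{3/2}$ and $\log a$ grows only logarithmically at $p$. Hölder's inequality then gives $(\log d-c)/w=O(|\operatorname{Im}z|^{-2/3})$. The integrals of its modulus over small circles about $p$ tend to zero, so the singularity is removable.

(iii) By (3), $z^{n+1}\delta/w-\delta_\infty$ is the Cauchy integral of $z^{n+1}\kappa/w_+$. Near $-\infty$ this density is $O(1/z)$ and Lipschitz, by Lemma 3(iii) and Cauchy's estimates. Both claims follow.

(iv) In the part of the integral for $\delta$ near $\lambda$, subtract $(\nu/w)(z)$ from $(\nu/w)(z')$. The subtracted term integrates to the logarithm, up to an analytic function, and the rest is analytic. The last claim follows from $\delta^*=-\delta$. ∎

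## 4. The problem on four rays

For real $\lambda_l\le\lambda_r$, consider the wedges
$$V_l=\{|\arg(\lambda_l-z)|<\pi/4\},\qquad V_r=\{|\arg(z-\lambda_r)|<\pi/4\}.$$
Let $\Sigma$ be their boundary, oriented with the wedges on the $+$ (left) side. Let $\mathcal C$ be the Cauchy integral on $\Sigma$. Up to affine maps there are only two such contours, so the $L^2$ norm of the boundary operator $\mathcal C_-$ is bounded by an absolute constant.

Let $W\in L^1\cap L^\infty(\Sigma)$. A *solution with jump $W$* is a bounded analytic matrix $Y$ on $\mathbb C\setminus\Sigma$ that tends to $I$ along a vertical half-line and has smooth boundary values on the open rays with $Y_+=Y_-(I+W)$.

The difference $Y-\mathcal C(Y_-W)$ has no jump and is $O(1+\operatorname{dist}(z,\Sigma)^{-1/2})$. Its singularities at the vertices are therefore removable, and it is constant by Cauchy's estimates. Thus
$$Y=I+\mathcal C(Y_-W),\qquad Y^{(1)}:=\lim z(Y-I)=-\frac1{2\pi i}\int_\Sigma Y_-W\,dz,\tag{8}$$
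where the limit is taken along any vertical half-line.

**Lemma 5 (comparison).** Let $R$ and $m$ be solutions with jumps $W$ and $W_0$, where $\det m=1$ and $|m|\le C_0$. If $\epsilon=\|W-W_0\|_{L^1\cap L^\infty}$ is small enough, then $R^{(1)}=m^{(1)}+O(\epsilon)$. The constants depend only on $C_0$.

*Proof.* The matrix $Y=Rm^{-1}$ is a solution with jump $W'=m_-(W-W_0)m_+^{-1}$, whose $L^1$, $L^2$ and $L^\infty$ norms are $O(\epsilon)$. By (8), $Y_--I\in L^2$ and
$$\|Y_--I\|_2\le C\epsilon\,(1+\|Y_--I\|_2).$$
So $\|Y_--I\|_2=O(\epsilon)$, and (8) gives $R^{(1)}-m^{(1)}=Y^{(1)}=O(\epsilon)$. ∎

For a column $\psi$ define the nilpotent matrix $N(\psi)=\psi\,(-\psi_2,\psi_1)$. Then
$$N\tbinom10=e_{12},\qquad N\tbinom01=-e_{21},\qquad N(B\psi)=(\det B)\,BN(\psi)B^{-1}.$$

**Proposition 6.** Let $t>0$. Suppose that $\lambda_l\le\lambda\le\lambda_r$ either lie in one gap, or coincide and lie in a band. In $\mathbb C^+$ put $\rho_r=(b/a)d_r^{-2}$ and $\rho_l=(b^*/a)d_l^2$. Define $W$ on $\Sigma$ by the following table.

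| | on $\partial V_l$ | on $\partial V_r$ |
|---|---|---|
| upper ray | $-\rho_l\,e^{2it\theta}N(\tilde P_1)$ | $-\rho_r\,e^{-2it\theta}N(\tilde P_2)$ |
| lower ray | $\rho_l^*\,e^{-2it\theta}N(\tilde P_2)$ | $\rho_r^*\,e^{2it\theta}N(\tilde P_1)$ |

Then there is a solution $R$ with jump $W$, and
$$q=q_\lambda+2ie^{-2\delta_\infty}R^{(1)}_{12}.\tag{9}$$

*Proof.* Put $X^l=\Psi^ld_l^{-\sigma_3}$ and $X^r=\Psi^rd_r^{-\sigma_3}$. Define
$$R=e^{\delta_\infty\sigma_3}\Phi\tilde\Psi^{-1},\qquad \Phi=\begin{cases}X^l&\text{in }V_l,\\ X^r&\text{in }V_r,\\ (X^l_1,X^r_2)&\text{in the rest of }\mathbb C^+,\\ (X^r_1,X^l_2)&\text{in the rest of }\mathbb C^-.\end{cases}$$
Then $R^*=\sigma_1R\sigma_1$.

*The real axis.* By Lemma 4(i), $\Phi$ has no jump on the bands, and $X^l$ and $X^r$ both have jump $J(\phi_j-\delta_j)$ on the $j$th gap. This matrix is off-diagonal, so it is also the jump of $\Phi$ on $(\lambda_l,\lambda_r)$. It is the jump of $\tilde\Psi$ as well, so $R$ has no jump on $\mathbb R$.

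Each edge lies inside a wedge. There $R=O(|z-p|^{-1/2})$ by Lemma 4(ii), so the singularity is removable. Near the vertices $R$ is bounded, by Lemmas 3(i) and 4(iv).

*The rays.* In $\mathbb C^+$, relation (2) gives
$$X_1^r=X_1^l+\rho_rX_2^r,\qquad X_2^l=X_2^r-\rho_lX_1^l.$$
These identities give the upper row of the table. The lower row follows by symmetry.

*Infinity.* In $\mathbb C^+$ outside the wedges,
$$R\tilde P=e^{\delta_\infty\sigma_3}M\operatorname{diag}(1/d_l,\,d_r).\tag{10}$$
By Lemmas 3 and 4(iii), the right side is bounded for all large $z\in\mathbb C^+$ and tends to $I$ as $z\to i\infty$. In the upper halves of the wedges, the expression for $R$ given by (10) acquires the factor $I+W$, with $W$ continued analytically. This factor is bounded for large $z$, and $W$ decays rapidly on the rays, because
$$|\rho_{l,r}|\le Ce^{C\operatorname{Im}z},\qquad \operatorname{Im}\theta=-(4\operatorname{Re}z+\xi)\operatorname{Im}z+O(1).$$
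So $R$ is bounded. Multiplying the $(1,2)$ entry of (10) by $2iz$ and letting $z\to i\infty$ gives (9). ∎

Lemmas 3 and 4 also show that $|\rho_{l,r}|\le Ce^{C|z|}$ along the whole of the corresponding upper rays. This holds uniformly for vertices in a compact subset of a band or gap.

**Proof of the theorem in region IV.** Take $\lambda_l=z_l$ and $\lambda_r=z_r$. By Lemma 1, $|W|\le Ce^{-ct(1+\ell^2)}$ at distance $\ell$ along each ray. Apply Lemma 5 with $m=I$, and then (9). ∎

## 5. Regions I and II

### The model

Put $\zeta=k^2$ with $\operatorname{Re}k>0$. The wedge boundary $\zeta\in1+e^{\pm3\pi i/4}\mathbb R_+$, traversed upwards, becomes a curve $\mathcal L$ from $e^{-3\pi i/8}\infty$ to $e^{3\pi i/8}\infty$. On this curve $\operatorname{Re}k\ge c>0$, and
$$\operatorname{Ai}(y)=\frac1{2\pi i}\int_{\mathcal L}e^{k^3/3-yk}\,dk.$$

**Lemma 7.** On this wedge boundary there is a solution $m$ with jump
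$$W_0=-\frac{e^{k^3/3-yk}}{2k}\,N\binom1k.$$
It is bounded locally uniformly in $y$, has determinant $1$, and satisfies $m^{(1)}_{12}=v(y)+\int_y^\infty v^2$.

*Proof.* Since $\|A_y\|<1$, we may define, componentwise,
$$K=(1-A_y)^{-1}\binom{\operatorname{Ai}_y}{-\operatorname{Ai}_y'},\qquad \psi(k)=\binom1k+\int_0^\infty e^{-kx}K(x)\,dx.$$
By the Airy integral, the Marchenko equation defining $K$ says that
$$K(x)=\frac1{2\pi i}\int_{\mathcal L}e^{k^3/3-(y+x)k}\psi(k)\,dk.\tag{11}$$
Set
$$m(\zeta)=I-\frac1{2\pi i}\int_{\mathcal L}\frac{e^{k'^3/3-yk'}\,\psi(k')\,(-k',1)}{k'^2-\zeta}\,dk'.$$
In the $\zeta$-plane this is a Cauchy integral whose density decays rapidly and is analytic near the contour, including the corner. Hence $m$ is bounded, locally uniformly in $y$.

Using $1/(k+k')=\int_0^\infty e^{-(k+k')x}dx$ and (11), we get
$$m(k^2)\binom1k=\binom1k+\frac1{2\pi i}\int_{\mathcal L}\frac{e^{k'^3/3-yk'}\psi(k')}{k+k'}\,dk'=\psi(k).$$
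The Plemelj formula now gives $m_+-m_-=m_-W_0$. Since $\det(I+W_0)=1$, Liouville's theorem gives $\det m=1$.

By (11), $m^{(1)}_{12}$ is the first component of $K(0)$. Write $(1-A_y)^{-1}=(1+A_y)(1-A_y^2)^{-1}$ and note that $(A_y\varphi)(0)=\langle\operatorname{Ai}_y,\varphi\rangle$. Then (B) gives the stated value. ∎

### Proof of (5)

Let $\tau=(4\theta_3t)^{1/3}$. The number
$$y=-2^{1/3}s=2\varepsilon\theta_1t(\xi-\xi_p)/\tau$$
stays bounded.

**The contour.** At $\xi=\xi_p$, one of $z_l,z_r$ equals $p$ and the other lies in the gap. Keep the latter as a vertex, and replace the former by $p-\varepsilon\tau^{-2}$, which also lies in the gap. Call the corresponding wedges *far* and *near*. In the variable
$$\zeta=k^2=\varepsilon\tau^2(p-z),$$
the near wedge is exactly the wedge of Lemma 7. We have $\omega=\pm i\varepsilon k/\tau$ in $\mathbb C^\pm$. Put $W_0=0$ on the far wedge.

**The exponent.** The function $\theta-\theta(p)$ is odd and analytic in $\omega$. On the adjacent band $f'>0$, and at $\xi=\xi_p$ we have $\theta'=-4(z-p)h$ with $h>0$. This fixes the signs in the expansion
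$$\theta-\theta(p)=-\varepsilon\theta_1(\xi-\xi_p)\omega-\tfrac23\theta_3\omega^3+O\big(|\xi-\xi_p||\omega|^3+|\omega|^5\big).$$
Define $\Theta=\mp2i\varepsilon t(\theta-\theta(p))$ in $\mathbb C^\pm$. On the near rays, for $|k|\le\tau^{1/10}$, it follows that
$$\Theta=k^3/3-yk+O(|k|^5/\tau^2).\tag{12}$$

We also need a bound along the whole of the near rays. For $\xi=\xi_p$ and rays starting at $p$, Lemma 1 gives $\operatorname{Re}\Theta\le-c\tau^3(\ell^{3/2}+\ell^2)$. Between those rays and ours, both $\theta'(z;\xi_p)$ and $f(z)-f(p)$ are $O(\tau^{-1}+\ell^{1/2}+\ell)$. Moving the rays and $\xi$ by $O(\tau^{-2})$ therefore changes $\Theta$ by $O(1+\tau\ell^{1/2}+\tau\ell)$. Hence
$$\operatorname{Re}\Theta\le C-c\tau^3(\ell^{3/2}+\ell^2),\qquad\text{while }|k|^2\le1+\tau^2\ell.\tag{13}$$

**The jump.** Lemmas 3(ii) and 4(ii) give
$$\rho_r=e^{i(\phi_j-\delta_j)}+O(\omega)\ \text{ at }\hat E_j,\qquad \rho_l=e^{-i(\phi_j-\delta_j)}+O(\omega)\ \text{ at }E_j.$$
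By Lemma 2, $\tilde P=G(z)Z_\gamma$ with $\gamma=\phi_j-\delta_j-2t\theta(p)$. The matrix $G$ is uniformly bounded in a fixed disc about $p$, by (A) and the maximum principle.

Insert these formulas in the table of Proposition 6. The constant phases cancel. For either value of $\varepsilon$, we find on the upper near ray
$$W=-(1+O(\omega))\,\frac{e^{\Theta}}{2\omega}\;G\,N\binom1\omega G^{-1}.$$
On the lower near ray the same formula holds with $-\omega$ in place of $\omega$. With $\Lambda=\operatorname{diag}(1,i\varepsilon/\tau)$, both formulas read
$$W=-(1+O(k/\tau))\,\frac{e^\Theta}{2k}\;(G\Lambda)\,N\binom1k(G\Lambda)^{-1}.\tag{14}$$

Let $B=G(p)\Lambda$. Then $B^{-1}G(z)\Lambda=I+O(\tau|z-p|)=I+O(|k|^2/\tau)$. By (12) and (14),
$$|B^{-1}WB-W_0|\le C\tau^{-1}e^{-c|k|^3}\tag{15}$$
for $|k|\le\tau^{1/10}$. For larger $|k|$, (13) shows that both matrices are $O(\tau^2e^{-c|k|^3})$, so (15) holds with a smaller $c$.

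On the far rays, changing $\xi_p$ to $\xi$ changes $\theta$ by $O(\tau^{-2}(1+\ell))$. So Lemma 1 gives $|W|\le Ce^{-ct(1+\ell^2)}$ there. Altogether, in the variable $\zeta$,
$$\|B^{-1}WB-W_0\|_{L^1\cap L^\infty}=O(\tau^{-1}).$$

**Conclusion.** Apply Lemma 5 to $B^{-1}RB$, as a function of $\zeta$, and to $m$. This gives
$$R^{(1)}=-\varepsilon\tau^{-2}B\big(m^{(1)}+O(\tau^{-1})\big)B^{-1}=\frac i\tau\,m^{(1)}_{12}\,G(p)e_{12}G(p)^{-1}+O(\tau^{-2}).$$
The $(1,2)$ entry of $G(p)e_{12}G(p)^{-1}$ is
$$G_{11}(p)^2=2e^{-i\gamma}\lim_{z\to p}\omega\tilde P_{11}^2.$$
By Lemma 7 and (4), $m^{(1)}_{12}=2^{2/3}\alpha(s)$. Substituting in (9) gives (5). ∎

## 6. Region III

**(C) The parabolic cylinder model** ([15, 4]; see also [16, Theorem B.1], up to a change of conventions). Let $|r_0|<1$ and $\nu=-\frac1{2\pi}\log(1-|r_0|^2)$. On the cross $\Sigma$ with both vertices at $0$, put
$$W_0=-r_0\,\zeta^{-2i\nu}e^{i\zeta^2/2}e_{21}\quad(\arg\zeta=\tfrac\pi4),\qquad W_0=\frac{\bar r_0\,\zeta^{2i\nu}e^{-i\zeta^2/2}}{1-|r_0|^2}\,e_{12}\quad(\arg\zeta=\tfrac{3\pi}4),$$
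and $W_0=\sigma_1W_0^*\sigma_1$ on the lower rays. There is an explicit solution $m$ with this jump and with determinant $1$. It is bounded locally uniformly in $r_0$, and $m^{(1)}=-i\beta e_{12}+i\bar\beta e_{21}$, with $\beta$ as in the theorem.

**Proof of (6) and (7).** In the notation of Lemma 1, $\theta_2=4h_r(z_0)>0$. Put both vertices at the point $\lambda$ of (6), and set
$$\tau=\sqrt{2\theta_2t},\qquad \zeta=\tau(z-\lambda),\qquad B=\tilde P(\lambda),\qquad \Xi(z)=t\theta(z)-\nu(z)\log\tau.$$
By Lemma 4(iv), near $\lambda$ we have exactly
$$\rho_re^{-2it\theta}=r\,e^{-2\chi-2i\Xi}\zeta^{-2i\nu(z)},\qquad \rho_le^{2it\theta}=ab^*e^{2\chi+2i\Xi}\zeta^{2i\nu(z)}.$$
Thus the effective phase is $\Xi$, and $\lambda$ was chosen to make $\Xi'(\lambda)=O(1)$. For $|\zeta|\le\tau^{1/10}$, Taylor's formula gives
$$\Xi(z)=\Xi(\lambda)-\frac{\zeta^2}4+O\Big(\frac{|\zeta|+|\zeta|^3}{\tau}\Big),\qquad \zeta^{\pm2i(\nu(z)-\nu(\lambda))}=1+O\Big(\frac{|\zeta\log\zeta|}\tau\Big).$$
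The factors $r$, $ab^*$, $\chi$ and $\tilde P$ differ from their values at $\lambda$ by $O(|\zeta|/\tau)$. At $\lambda$ we have $ab^*=\bar r/(1-|r|^2)$ and $re^{-2\chi-2i\Xi}=-r_0$. Using symmetry on the lower rays, we obtain
$$|B^{-1}WB-W_0|\le C\tau^{-1}e^{-c|\zeta|^2}\tag{16}$$
for $|\zeta|\le\tau^{1/10}$.

Moving the rays of Lemma 1 from $z_0$ to $\lambda$ changes $t\theta$ by $O(1+\ell\log t)=O(1+|\zeta|)$. So $|W|\le Ce^{-c|\zeta|^2}$ on all of $\Sigma$, and (16) holds everywhere with a smaller $c$. Lemma 5 gives
$$R^{(1)}=\tau^{-1}B\big(-i\beta e_{12}+i\bar\beta e_{21}\big)B^{-1}+O(\tau^{-2}).$$
The $(1,2)$ entries of $Be_{12}B^{-1}$ and $Be_{21}B^{-1}$ are $B_{11}^2$ and $-B_{12}^2$. So (9) gives (6).

To obtain (7), expand $q_\lambda$ at $z_0$. Its second derivative in $\lambda$ is bounded uniformly in $(x,t)$, by (A). Also $D_\lambda-D_{z_0}=O(t^{-1}\log^2t)$. Indeed, $\Xi(\lambda)-\Xi(z_0)$ has this size, $\beta$ is a smooth function of $r_0$, and the other ingredients are uniformly smooth in $\lambda$. This completes the proof of the theorem. ∎

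## 7. Differences from the statement printed in [1]

Nothing in this section is needed for the proof.

**The Painlevé solution.** The printed condition is $u\sim-1/(4\sqrt s)$, whereas we obtain $u\sim+1/(4\sqrt s)$. Proposition 3.4 of [1] gives each reflection coefficient the same value at both ends of a gap. By Lemma 3(ii), the two values are opposite. Reversing the sign of $W_0$ in Lemma 7 replaces $v$ by $-v$, which produces the printed condition. The later mKdV theorem in [2] has the plus sign, as we do.

**The logarithm in region III.** In [1] everything is evaluated at $z_0$ and the error is stated as $O(t^{-1})$. However, the logarithmic term in (7) cannot be dropped. Such terms are familiar at higher order on the zero background [17].

To see this, take $n=0$. Then $\partial_\lambda q_\lambda=2i\nu(\lambda)q_\lambda/w(\lambda)$, so the term has exact order $t^{-1}\log t$ unless $\nu\nu'$ vanishes at $z_0$. That happens only on a discrete set, because $\nu$ is analytic on each band and unbounded at its edge.

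Data satisfying (H) do exist for $n=0$. Take the gap $(-1,1)$ and $q(x,0)=i(1+\eta_0)$, where $\eta_0\in C_c^\infty$ is nonnegative and nonzero. A failure of (H) would give a nonzero bounded solution $\psi$ of the $x$-equation for some $z\in[-1,1]$. The functions $\varphi=\psi_1\pm i\psi_2$ would satisfy
$$-\varphi''+(\eta_0^2\pm\eta_0'+2\eta_0+1-z^2)\varphi=0.$$
Multiplying by $\bar\varphi$ and integrating gives
$$\int\Big(|\varphi'\mp\eta_0\varphi|^2+(2\eta_0+1-z^2)|\varphi|^2\Big)dx=0.$$
This forces $\psi=0$, a contradiction.

**Normalisations.**

- The logarithmic term in $\delta$ is printed with the opposite sign. Our sign is the one that cancels the jump on the bands in Lemma 4(i).
- In region II, [1] integrates over the bands to the right. After the sign correction, this amounts to using $d_l$ in place of $d_r$, and gives the same $q_\lambda$.
- Inserting the theta formula for $\tilde P_{11}$ in $H_p$ gives the coefficients of [1, §7] up to a unimodular factor. In particular, the printed phase $t\theta(p)$ should be $2t\theta(p)$.
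- The $t^{-1/2}$ coefficient has the printed form, but its constants should be those in (6). For example, the factor $t^{i\nu}$ in $r_0$ is missing in [1].
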